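\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\E{\mathbb{E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\RST}{\textbf{RST}}

\begin{document}
\title{The cost of a minimum rainbow spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each edge of $K_n$ a uniform $[0,1]$ cost and one of $q\ge n-1$ colours, independently at random. We show that the minimum cost of a spanning tree with no repeated colour converges, and we find the limit as an explicit function of $\lim q/n$. With $n-1$ colours, Frieze's constant $\zeta(3)\approx1.20$ is replaced by a constant close to $2.22$. The proof rests on a formula for the heaviest rainbow independent set in an arbitrary randomly coloured matroid.
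\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A set of edges in an edge-coloured graph is \emph{rainbow} if no colour occurs on it twice. Much is known about when a randomly coloured graph contains a Rainbow Spanning Tree (\RST). Frieze and McKay~\cite{FM} found the hitting time in the random graph process. Bradshaw~\cite{Br} treated random subgraphs of dense regular graphs, and Bal, Frieze and Pra\l{}at~\cite{BFPr} treated $G_{k-out}$.

Less is known about what such a tree costs. Without colours, Frieze~\cite{F} proved that the minimum spanning tree of $K_n$ with independent uniform $[0,1]$ costs has cost tending to $\zeta(3)$. Beveridge, Frieze and McDiarmid~\cite{BFM} extended this to regular graphs. Bennett, Frieze and Pegden~\cite{BFPe} found the limit when there are two colours and a quota on one of them. For rainbow trees, Bennett, Dubroff, Frieze and Pegden~\cite{BDFP} showed that the cost is $O(1)$ with high probability as soon as there are $n-1$ colours. As far as we know, this is the best previous bound, and it was not known that the cost converges. In this paper we prove that it does and compute the limit.

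An event holds \emph{with high probability} (\emph{w.h.p.}) if its probability is $1-o(1)$ as $n\to\infty$. Logarithms are natural unless a base is shown, $x_+=\max\{x,0\}$, and $\kappa(H)$ is the number of components of a graph $H$. In a \emph{random colouring}, every element receives a uniform colour from a set $Q$ of size $q$, independently of everything else. We write $Z$ for the minimum cost of a \RST, with $Z=0$ if there is none. Let
\[
f(t)=\sum_{j\ge1}\frac{j^{j-2}}{j!}\,t^{j-1}e^{-jt},
\]
which is the limiting number of components per vertex in $G_{n,t/n}$.

\begin{theorem}\label{th1}
Let the edges of $K_n$ have independent uniform $[0,1]$ costs and be randomly coloured with $q\ge n-1$ colours, where $q/n\to\alpha\in[1,\infty)$. Then $Z$ converges in mean, and hence in probability, to
\[
L(\alpha)=-\alpha\int_0^\infty\log\left(1-\frac{f(t)}{\alpha}\right)dt .
\]
\end{theorem}

No spare colours are needed: the theorem includes $q=n-1$, where numerical integration gives $L(1)\approx2.22$. Since $\int_0^\infty f=\zeta(3)$, expanding the logarithm shows that $L(\alpha)$ decreases strictly to $\zeta(3)$ as $\alpha\to\infty$. If $q/n\to\infty$, then $Z\to\zeta(3)$ in probability (see Section~\ref{sec:constant}).

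Theorem~\ref{th1} is the case $G=K_n$, $\beta=1$ of the following result.

\begin{theorem}\label{th2}
Fix $\alpha\ge1$ and $\beta,c_0>0$. Let $G$ be a $d$-regular graph on $n$ vertices, with $d/\log n\to\infty$, in which at least $c_0d|S|$ edges leave every set $S$ of at most $n/2$ vertices. Give edge $e$ the cost $\xi_e^\beta$, where the $\xi_e$ are independent and uniform on $[0,1]$. Colour the edges randomly with $q\ge n-1$ colours, where $q/n\to\alpha$. Then $G$ has a \RST\ w.h.p., and $d^\beta Z/n$ converges in mean to a constant $L_\beta(\alpha)\in(0,\infty)$ that depends only on $\alpha$ and $\beta$. Moreover, $L_1(\alpha)=L(\alpha)$.
\end{theorem}

The main step holds for every matroid. It says that the rainbow constraint has the same effect as charging each element an independent random price. Let $\cD$ be the set of distribution functions of probability measures on $[0,1]$, and put
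\[
\psi(x)=1-x+x\log x\quad(\text{with }\psi(0)=1),\qquad \Psi(F)=\int_0^1\psi(F(s))\,ds .
\]

\begin{theorem}\label{th3}
Let $M$ be a finite matroid whose elements have independent, possibly constant, weights $w_e\in[0,1]$ and are randomly coloured with $q\ge2$ colours. Let $W$ be the maximum weight of a rainbow independent set. For $F\in\cD$, let
\[
\Phi(F)=\E\max_{J\text{ independent}}\ \sum_{e\in J}(w_e-Y_e),
\]
where the $Y_e$ have distribution $F$ and are independent of each other and of the weights. Then $\Var W\le q$ and
\[
\E W=\inf_{F\in\cD}\big\{\Phi(F)+q\Psi(F)\big\}+O\left(\frac{q}{\log q}\right).
\]
The implied constant is absolute.
\end{theorem}

Bradshaw~\cite{Br} asked when a randomly coloured random subset of a matroid contains a rainbow basis. The next statement answers the approximate form of this question, in which $o(q)$ elements may be missing. Let $\rho(p)$ be the expected rank of a set $E_p$ that contains each element of $M$ independently with probability $p$.

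\begin{corollary}\label{cor}
The size of a largest rainbow independent subset of $E_p$ has variance at most $q$ and mean
\[
\min_{0\le x\le1}\{\rho(px)+q\psi(x)\}+O(q/\log q).
\]
\end{corollary}

For a partition matroid, this is a formula of Karp--Sipser type for matchings in random bipartite graphs; see~\cite{KS,BLS}. The closest weighted result that we know is due to Hessler and W\"astlund~\cite{HW}. They place a matroid on each side of a complete bipartite graph with exponential costs, and obtain an exact formula for the expected minimum cost of joining two independent sets of a given size. With $E(K_n)$ and $Q$ as the sides, this describes a variant of our problem in which every edge is offered in every colour. It may well give another route to the constant $L(\alpha)$. Their method relies on exponential costs, and it does not cover Theorem~\ref{th3} or the case $\beta\ne1$.

Our starting point is the approach of Bal, Frieze and Pra\l{}at~\cite{BFPr}, used earlier in~\cite{FM}. Edmonds' matroid intersection theorem turns the absence of a \RST\ into a set of colours whose edges leave too many components, and such sets are then excluded according to their size. With costs, the obstruction becomes a chain of colour sets, namely the level sets of a price on $Q$. We use this twice. In Section~\ref{sec:matroids}, uncrossing two such chains gives the submodularity behind Theorem~\ref{th3}. In Section~\ref{sec:trees}, we verify the component condition with room to spare and deduce that the chain is short. This makes the last edges of the tree cheap.

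%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Matroid Intersection}

Let $M$ be a matroid with ground set $E$ and rank function $r$. For $z\in\mathbb R^E$, let $g(z)$ be the maximum of $z(J)=\sum_{e\in J}z_e$ over independent sets $J$. The greedy algorithm gives
\begin{equation}\label{layers}
g(z)=\int_0^\infty r(\{e:z_e>s\})\,ds .
\end{equation}
Thus $g$ is non-decreasing and depends only on the positive part of $z$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Since $r$ is submodular, \eqref{layers} also gives
\begin{equation}\label{lattice}
g(z\vee z')+g(z\wedge z')\le g(z)+g(z').
\end{equation}

We need the weighted form of Edmonds' theorem~\cite{E}, as formulated by Frank~\cite{Fr}. If $M_1,M_2$ are matroids on the same finite set, with corresponding functions $g_1,g_2$, then
\begin{equation}\label{Edmonds}
\max\{z(J):J\text{ is independent in }M_1\text{ and }M_2\}=\min_{z_1+z_2=z}\big(g_1(z_1)+g_2(z_2)\big).
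\end{equation}

Fix $\mu>0$, weights $z_e\le\mu$, and a partition $\cP$ of $E$. For $\cA\subseteq\cP$, call $J$ \emph{feasible} if it is independent in $M$, has at most one element in each part of $\cA$, and has no other elements. Let $V(\cA)$ be the maximum weight of a feasible set. For $p\in\mathbb R^{\cP}$, let $z-p$ be the vector with entries $z_e-p_A$, where $e\in A\in\cP$.

\begin{lemma}\label{dual}
The following hold for all $\cA,\cB\subseteq\cP$.
\begin{enumerate}[(a)]
\item $V(\cA)$ is the minimum of $\sum_{A\in\cA}p_A+g(z-p)$ over all $p\in[0,\mu]^{\cP}$ with $p_A=\mu$ for $A\notin\cA$.
\item $V(\cA\cup\cB)+V(\cA\cap\cB)\le V(\cA)+V(\cB)$.
\end{enumerate}
\end{lemma}

Part (b) is known. It goes back to Shapley~\cite{Sh} for assignments, and belongs to the theory of valuated matroids~\cite{Mu}. We include the short proof.

\begin{proof}
For any feasible $J$ and any $p$ as in (a),
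\begin{equation}\label{weak}
z(J)=(z-p)(J)+\sum_{A\cap J\ne\emptyset}p_A\le g(z-p)+\sum_{A\in\cA}p_A .
\end{equation}
For the converse, apply \eqref{Edmonds} on $\bigcup\cA$, with $M_1$ the restriction of $M$ and $M_2$ the partition matroid. Take an optimal pair $z_1,z_2$. For $A\in\cA$, let $p_A$ be the largest value of $(z_2)_+$ on $A$. Then $g_2(z_2)=\sum_{A\in\cA}p_A$ and $z-p\le z_1$ on $\bigcup\cA$. A part with price at least $\mu$ contributes nothing to $g(z-p)$. We may therefore lower all larger prices to $\mu$, and give price $\mu$ to the parts outside $\cA$. This proves (a).

Now let $p$ and $p'$ be optimal for $\cA$ and $\cB$. Then $p\wedge p'$ is admissible for $\cA\cup\cB$, and $p\vee p'$ is admissible for $\cA\cap\cB$. Moreover,
\[
\sum_{A\in\cA\cup\cB}(p\wedge p')_A+\sum_{A\in\cA\cap\cB}(p\vee p')_A=\sum_{A\in\cA}p_A+\sum_{A\in\cB}p'_A .
\]
So (b) follows from (a) and \eqref{lattice}.
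\end{proof}

In other words, the gain from adding a part can only fall when more parts are present. We refer to this as \emph{submodularity}.

\subsection{Monotone Sequences}

Put
\[
m_0=\lceil q^{2/3}\rceil,\qquad m_1=\lfloor q^{5/6}\rfloor,\qquad \eps=\frac7{\log q}.
\]
The next lemma will tell us how many colours to process at a time.

\begin{lemma}\label{scale}
Let $q$ be sufficiently large and let $0\le u_1\le\dots\le u_{m_1}\le1$. Then $\sum_{j=1}^mu_j\ge m(u_m-\eps)$ for some $m\in[m_0,m_1]$.
\end{lemma}
\begin{proof}
Let $\bar u_m=\frac1m\sum_{j\le m}u_j$, so that $\bar u_m-\bar u_{m-1}=(u_m-\bar u_m)/(m-1)$. If the lemma fails, then
\[
1\ge\bar u_{m_1}-\bar u_{m_0-1}>\eps\sum_{m=m_0}^{m_1}\frac1{m-1}\ge\eps\log\frac{m_1}{m_0}=\frac76-o(1),
\]
which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rainbow Independent Sets}\label{sec:matroids}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

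In this section we prove Theorem~\ref{th3}. The point mass at $1$ has $\Phi=0$ and $\Psi=1$. Hence both $\E W$ and the infimum lie in $[0,q]$, and we may assume that $q$ exceeds a large absolute constant.

We replace colour constraints by prices, one block of colours at a time. This is in the spirit of the interpolation method, and especially of its adaptive form due to Barbier and Macris~\cite{BM}. Here submodularity controls the error in both directions.

Let $c(e)$ be the colour of $e$, and give each element a further independent uniform $[0,1]$ variable $U_e$. A \emph{scheme} $\sigma$ is a deterministic rule that declares each colour $c$ to be either \emph{strict} or \emph{priced} by some $F_c\in\cD$. It defines weights $z$ and a partition of $E$ as follows.
\begin{itemize}
\item The elements of a strict colour form one part, and have weights $z_e=w_e$.
\item Each element of a priced colour $c$ forms its own part, and has weight $z_e=(w_e-F_c^{-1}(U_e))_+$. Here $F_c^{-1}$ is the quantile function.
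\end{itemize}
Let $W(\sigma)$ be the value of $V$ when all parts are present. For $B\subseteq Q$, let $W(\sigma-B)$ be its value when the parts with colours in $B$ are removed. If all colours are strict, then $W(\sigma)=W$. If all are priced, then
\begin{equation}\label{allpriced}
\E W(\sigma)=\Phi(\bar F),\qquad\text{where }\bar F=\frac1q\sum_{c\in Q}F_c .
\end{equation}

\begin{lemma}\label{var}
Every scheme satisfies $\Var W(\sigma)\le\E W(\sigma)$. In particular, $\Var W\le q$.
\end{lemma}
\begin{proof}
The triples $(w_e,c(e),U_e)$ are independent. Let $W_e$ be the optimum when $e$ is forbidden. It does not depend on the triple of $e$, so the Efron--Stein inequality (see~\cite[Theorem~3.1]{BLM}) gives $\Var W(\sigma)\le\E\sum_e(W(\sigma)-W_e)^2$. Let $J$ be an optimal set. The difference $W(\sigma)-W_e$ vanishes for $e\notin J$ and lies in $[0,z_e]$ for $e\in J$. So the sum is at most $\sum_{e\in J}z_e^2\le W(\sigma)$.
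\end{proof}

Next we compare the two ways of putting removed colours back. Fix a scheme $\sigma$ and a set $B$ of $m\ge2$ colours, and let $R$ be the set of elements with colours in $B$. Let $\cG$ be the information given by all the weights, the set $R$, and the pairs $(c(e),U_e)$ for $e\notin R$. This determines $W(\sigma-B)$. Given $\cG$, the pairs $(c(e),U_e)$ for $e\in R$ are independent and uniform on $B\times[0,1]$.

For $e\in R$, let $\gamma_e\in[0,w_e]$ be the increase in $W(\sigma-B)$ caused by adding the part $\{e\}$ with weight $w_e$. Define
\[
y(s)=\frac{|\{e\in R:\gamma_e>s\}|}{m},\qquad h=\int_0^1\big(1-e^{-y(s)}\big)\,ds .
\]
These quantities are also determined by $\cG$.

\begin{lemma}\label{gains}
Conditionally on $\cG$, the following hold.
\begin{enumerate}[(a)]
\item Restoring one given colour of $B$ as a strict colour increases $W(\sigma-B)$ by an amount whose mean lies in $[h,h+1/m]$.
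\item Let $F\in\cD$. Restoring one element $e\in R$, priced by $F$, increases $W(\sigma-B)$ by $(\gamma_e-F^{-1}(U_e))_+$. The sum of these amounts over $e\in R$ has mean $m\int_0^1F(s)y(s)\,ds$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most one element of a strict colour can be used. So the increase in (a) is the largest $\gamma_e$ in that colour, or $0$ if the colour does not occur. It exceeds $s$ with probability $1-(1-1/m)^{my(s)}$. For $y\ge0$,
\[
0\le e^{-y}-(1-1/m)^{my}\le e^{-y}\big(1-e^{-y/(m-1)}\big)\le\frac{ye^{-y}}{m-1}\le\frac1m ,
\]
and (a) follows by integration. For (b), the price is subtracted from the weight of every set that contains $e$, which gives the stated increase. Finally, $\E(\gamma-F^{-1}(U_e))_+=\int_0^\gamma F(s)\,ds$ for fixed $\gamma\in[0,1]$.
\end{proof}

The two expressions are linked by the elementary inequality
\begin{equation}\label{young}
1-e^{-y}\le xy+\psi(x)\qquad(0\le x\le1,\ y\ge0),
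\end{equation}
in which equality holds when $x=e^{-y}$.

\subsection{Lower Bound}

\begin{claim}\label{lower}
Suppose that $\sigma$ has at least $m_1$ strict colours and that $\E W(\sigma)\le2q$. Then there are a set $B$ of $m\in[m_0,m_1]$ strict colours and an $F\in\cD$ such that
\[
\E W(\sigma_F)+m\Psi(F)\le\E W(\sigma)+\frac{30m}{\log q},
\]
where $\sigma_F$ is obtained from $\sigma$ by pricing the colours of $B$ by $F$.
\end{claim}
\begin{proof}
Take strict colours $c_1,\dots,c_{m_1}$, let $B_j=\{c_1,\dots,c_j\}$, and put
\[
u_j=\E W(\sigma-B_{j-1})-\E W(\sigma-B_j)\in[0,1].
\]
By symmetry, $u_j$ is also the expected gain from restoring $c_1$ to $\sigma-B_j$. By submodularity, it is therefore non-decreasing in $j$. Take $m$ from Lemma~\ref{scale} and let $B=B_m$. Lemma~\ref{gains}(a) gives $u_m\ge\E h$, and so
\begin{equation}\label{l1}
\E W(\sigma)=\E W(\sigma-B)+\sum_{j=1}^mu_j\ge\E\big(W(\sigma-B)+mh\big)-\eps m .
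\end{equation}
For $F\in\cD$, let $X_F=\E(W(\sigma_F)\mid\cG)$. By submodularity and Lemma~\ref{gains}(b),
\begin{equation}\label{l2}
X_F\le W(\sigma-B)+m\int_0^1F(s)y(s)\,ds .
\end{equation}

In view of \eqref{young} we would like to take $F=e^{-y}$, but this function is random. We round it into a small family and then use concentration. Note that $\psi$ is a decreasing bijection of $[0,1]$. Let $N=\lfloor(\log q)/10\rfloor$. Let $\cD_N$ consist of those $F\in\cD$ for which $\psi\circ F$ is constant on each interval $[i/N,(i+1)/N)$, $0\le i<N$, with values in $\{0,1/N,\dots,1\}$. These functions are monotone, so $|\cD_N|\le\binom{2N}{N}\le q^{0.14}$.

The function $\phi(s)=\psi(e^{-y(s)})$ is non-increasing. Define $F\in\cD_N$ by setting $\psi(F(s))=\lceil N\phi(i/N)\rceil/N$ on $[i/N,(i+1)/N)$. Then $F\le e^{-y}$ on $[0,1)$ and $\Psi(F)\le\int_0^1\phi+2/N$. The equality case of \eqref{young} now gives $\int_0^1Fy+\Psi(F)\le h+2/N$. Together with \eqref{l1} and \eqref{l2}, this yields
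\begin{equation}\label{l3}
\E\min_{F\in\cD_N}\big(X_F+m\Psi(F)\big)\le\E W(\sigma)+m\left(\eps+\frac2N\right).
\end{equation}

For a fixed $F$, let $\mu_F=\E X_F=\E W(\sigma_F)$ and $\nu_F=\min\{\mu_F,4q\}$. Lemma~\ref{var} gives $\Var X_F\le\Var W(\sigma_F)\le\mu_F$. Since $X_F\ge0$,
\[
\E(\nu_F-X_F)_+\le\frac{\nu_F}{\mu_F}\,\E(\mu_F-X_F)_+\le\frac{\nu_F}{\sqrt{\mu_F}}\le2\sqrt q .
\]
(If $\mu_F=0$, the final bound is trivial.) Summing over $\cD_N$ and using \eqref{l3}, we get
\[
\min_{F\in\cD_N}\big(\nu_F+m\Psi(F)\big)\le\E W(\sigma)+m\left(\eps+\frac2N\right)+2q^{0.64}\le\E W(\sigma)+\frac{30m}{\log q}.
\]
The right side is less than $4q$. Hence the minimising $F$ has $\nu_F=\mu_F$, and it satisfies the claim.
\end{proof}

Start with all colours strict and apply Claim~\ref{lower} repeatedly. At every stage, the set $P$ of priced colours satisfies
\[
\E W(\sigma)+\sum_{c\in P}\Psi(F_c)\le\E W+\frac{30|P|}{\log q}\le2q .
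\]
So we can continue until fewer than $m_1$ strict colours remain. Price these by the point mass at $1$. This does not increase $W(\sigma)$, and it adds less than $m_1$ to the sum. By \eqref{allpriced} and the convexity of $\psi$,
\[
\Phi(\bar F)+q\Psi(\bar F)\le\E W+\frac{30q}{\log q}+m_1 .
\]
This is the lower bound on $\E W$ in Theorem~\ref{th3}.

\subsection{Upper Bound}

Fix $F\in\cD$. Let $\tau_i$ be a scheme in which $i$ colours are priced by $F$ and the others are strict. By symmetry, $\E W(\tau_i)$ does not depend on which colours are priced.

\begin{claim}\label{upper}
If $i\ge m_1$, then for some $m\in[m_0,m_1]$,
\[
\E W(\tau_{i-m})\le\E W(\tau_i)+m\Psi(F)+\eps m+2 .
\]
\end{claim}
\begin{proof}
Write $\sigma=\tau_i$, take priced colours $c_1,\dots,c_{m_1}$, and let $B_j=\{c_1,\dots,c_j\}$. For $e\in E$, consider the system $\sigma-B_j$ with $e$ deleted if it is present. Let $\Delta_j(e)$ be the gain from adding to this system the part $\{e\}$ with weight $(w_e-F^{-1}(U_e))_+$. This variable is independent of $c(e)$, and it is non-decreasing in $j$ by submodularity. Put
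\[
v_j=\frac1q\sum_{e\in E}\E\Delta_j(e),\qquad u_j=\min\{1,v_j\}.
\]
Take $m$ from Lemma~\ref{scale} and let $B=B_m$.

If the elements of colour $c_{j+1}$ are restored one by one, then each gains at least as much as it would if it came last. Thus
\[
W(\sigma-B_j)-W(\sigma-B_{j+1})\ge\sum_{e:\,c(e)=c_{j+1}}\Delta_j(e).
\]
The right side has mean $v_j$. Summing over $0\le j<m$ gives
\begin{equation}\label{u1}
\E W(\sigma)-\E W(\sigma-B)\ge\sum_{j=1}^mu_j-1\ge m(u_m-\eps)-1 .
\end{equation}

Each element lies in $R$ with probability $m/q$, independently of $\Delta_m(e)$. So Lemma~\ref{gains}(b) shows that $v_m=\E\int_0^1Fy$, and \eqref{young} gives $\E h\le v_m+\Psi(F)$. As $h\le1$, it follows that $\E h\le u_m+\Psi(F)$. Now restore all colours of $B$ as strict colours. By submodularity and Lemma~\ref{gains}(a),
\[
\E W(\tau_{i-m})-\E W(\sigma-B)\le m\,\E h+1\le mu_m+m\Psi(F)+1 .
\]
Subtracting \eqref{u1} proves the claim.
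\end{proof}

Apply Claim~\ref{upper} repeatedly, starting from $\E W(\tau_q)=\Phi(F)$. After at most $q/m_0$ steps we reach some $i<m_1$. A rainbow set has at most $i$ elements in the remaining priced colours, so $W\le W(\tau_i)+i$. Therefore
\[
\E W\le\Phi(F)+q\Psi(F)+\eps q+\frac{2q}{m_0}+m_1 ,
\]
and Theorem~\ref{th3} is proved.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $w_e$ be the indicator of $e\in E_p$. By \eqref{layers},
\[
\Phi(F)+q\Psi(F)=\int_0^1\big(\rho(pF(s))+q\psi(F(s))\big)\,ds .
\]
This is minimised by an $F$ that is constant on $[0,1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rainbow Spanning Trees}\label{sec:trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{th2}. From here on $M$ is the cycle matroid of $G$, so a spanning subgraph $H$ has rank $r(H)=n-\kappa(H)$. We work with the rescaled costs $x_e=(d\xi_e)^\beta$. As in W\"astlund's work on matchings~\cite{W}, we first allow incomplete solutions and charge a penalty $\lambda>0$ for each missing edge:
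\[
Z_\lambda=\min\big\{x(T)+\lambda(n-1-|T|):T\text{ is the edge set of a rainbow forest}\big\}.
\]
Theorem~\ref{th3} determines $Z_\lambda$ for fixed $\lambda$. It then remains to show that $Z_\lambda$ is close to $d^\beta Z$ when $\lambda$ is large.

\subsection{Fixed $\lambda$}

For the distribution function $F$ of a random variable $Y\in[0,\lambda]$, put $a_F(t)=\E\big((t-Y)_+^{1/\beta}\big)$. Define
\begin{equation}\label{Lambda}
\Lambda(\lambda)=\sup_F\int_0^\lambda\big(f(a_F(t))-\alpha\psi(F(t))\big)\,dt .
\end{equation}
Let $\mathcal T_a$ be the total size of a branching process with Poisson$(a)$ offspring. It equals $j<\infty$ with probability $e^{-aj}(aj)^{j-1}/j!$, and so $f(a)=\E(1/\mathcal T_a)$. It follows that $f$ is continuous and non-increasing, that $f(0)=1$, and that $f(a)<1$ for $a>0$.

\begin{lemma}\label{fixed}
For every fixed $\lambda>0$, we have $\E|Z_\lambda/n-\Lambda(\lambda)|\to0$.
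\end{lemma}
\begin{proof}
Let $G_p$ retain each edge of $G$ independently with probability $p$. We first recall why
\begin{equation}\label{comps}
\E\kappa(G_{a/d})=nf(a)+o(n),\qquad\text{uniformly for }0\le a\le\lambda^{1/\beta}.
\end{equation}
We have $\kappa=\sum_v1/|C(v)|$, where $C(v)$ is the component of $v$. Fix $j$ and explore $C(v)$. Until more than $j$ vertices have been found, each explored vertex has between $d-j$ and $d$ undiscovered neighbours in $G$. Up to that point, the exploration can therefore be coupled with the branching process, with failure probability $O_{j,\lambda,\beta}(1/d)$. Hence $\E(1/|C(v)|)$ is within $1/j+o(1)$ of $f(a)$, and \eqref{comps} follows.

Apply Theorem~\ref{th3} with $w_e=(\lambda-x_e)_+/\lambda$, so that $Z_\lambda=\lambda(n-1)-\lambda W$. We multiply the prices by $\lambda$, so that they have a distribution $F$ on $[0,\lambda]$. By \eqref{layers},
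\[
g\big((\lambda-x_e-Y_e)_{e}\big)=\int_0^\lambda r(\{e:x_e+Y_e<t\})\,dt .
\]
Once $d\ge\lambda^{1/\beta}$, the events $x_e+Y_e<t$ are independent with probability $a_F(t)/d$. Therefore
\[
\E Z_\lambda=\sup_F\int_0^\lambda\big(\E\kappa(G_{a_F(t)/d})-1-q\psi(F(t))\big)\,dt+O\left(\frac{\lambda q}{\log q}\right)=n\Lambda(\lambda)+o(n).
\]
Since $\Var Z_\lambda\le\lambda^2q$, the lemma follows.
\end{proof}

\subsection{Large $\lambda$}

For $I\subseteq Q$, let $G(a,I)$ be the spanning subgraph formed by the edges with $d\xi_e\le a$ and $c(e)\in I$. For $a\le d$, it contains each edge of $G$ independently with probability $a|I|/(dq)$. The condition used in~\cite{BFPr} for the existence of a \RST\ is that the edges with colours in $I$ leave at most $q-|I|+1$ components. We need a version with a factor of two to spare.

\begin{lemma}\label{expansion}
For every fixed $C\ge1$ there is a constant $A$ with the following property. Put $a_k=A\log(en/k)$. With probability $1-O(n^{-C})$, for all $1\le k\le n-1$ and all $I\subseteq Q$:
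\begin{enumerate}[(a)]
\item if $k\le|I|\le n/8$, then $r(G(a_k,I))\ge2|I|$;
\item if $|I|>n/8$, then $\kappa(G(a_k,I))-1<(k+q-|I|)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=\alpha+1$. For large $n$ we have $q\le bn$ and $a_k\le d$. Fix $k$ and write $\omega=en/k\ge e$. In both estimates below, $A$ is large in terms of $b$, $c_0$ and $C$ only.

Suppose that (a) fails for a set $I$ of size $\ell\ge k$. A graph of rank less than $2\ell$ has at most $4\ell$ non-isolated vertices. So all edges of $G(a_k,I)$ lie inside some set of $4\ell\le n/2$ vertices. At least $dn/4$ edges of $G$ do not lie inside that set. The probability of a failure with these $k$ and $\ell$ is thus at most
\[
\binom q\ell\binom n{4\ell}\exp\left(-\frac{a_k\ell}{4b}\right)\le\left(b\,\omega^{5-A/(4b)}\right)^\ell\le\omega^{-C\ell}.
\]

Suppose next that (b) fails for a set $I$ of size $q-m$. This time put $\ell=k+m$. Then $G(a_k,I)$ has at least $\ell/2+1$ components; in particular $\ell\le2n$. We claim that some union $S$ of components satisfies $\ell/6\le|S|\le n/2$. If a component has at least $n/2$ vertices, take its complement. Otherwise some union of components has between $n/3$ and $2n/3$ vertices, and we take the smaller of this union and its complement.

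At least $c_0d|S|$ edges of $G$ leave $S$. Each belongs to $G(a_k,I)$ with probability at least $a_k/(8bd)$, yet none is present. We have $\binom qm\le(1+k/q)^q(q/k)^m\le(b\omega)^\ell$, and $\binom ns\le(6\omega)^s$ for $s\ge k/6$. So the probability of a failure with these $k$ and $\ell$ is at most
\[
(b\omega)^\ell\sum_{s\ge\ell/6}\left(6\,\omega^{1-c_0A/(8b)}\right)^s\le\omega^{-C\ell}.
\]

The total failure probability is at most
\[
2\sum_{k=1}^{n-1}\sum_{\ell\ge k}\left(\frac k{en}\right)^{C\ell}\le4\sum_{k=1}^{n-1}\left(\frac kn\right)^Ce^{-Ck}=O(n^{-C}).\qedhere
\]
\end{proof}

Take $C=\beta+1$ and let $\mathcal E$ be the event in Lemma~\ref{expansion}. Define
\[
\eta(\mu)=\exp\left(1-\left(\frac{\mu}{3A^\beta}\right)^{1/(1+\beta)}\right).
\]
This function is integrable on $(0,\infty)$ and does not depend on $n$.

\begin{lemma}\label{chain}
Suppose that $\mathcal E$ holds. Then, for every $\mu>0$, every rainbow forest attaining $Z_\mu$ has at least $n-1-n\eta(\mu)$ edges.
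\end{lemma}
\begin{proof}
Let $T$ attain $Z_\mu$, and suppose that it has $n-1-k$ edges with $k\ge1$. It is a heaviest rainbow forest for the weights $z_e=\mu-x_e$. Apply Lemma~\ref{dual}(a) to the partition into colour classes, and let $(p_c)_{c\in Q}$ be optimal prices. Equality holds in \eqref{weak} for $J=T$. Hence $p_c=0$ for every colour absent from $T$, and $T$ is a heaviest forest, rainbow or not, for the weights $z-p$.

For $0\le t<\mu$, define
\[
I_t=\{c:p_c\le t\},\qquad m_t=q-|I_t|,\qquad H_t=\{e:x_e+p_{c(e)}\le t\}.
\]
So $H_t$ consists of the edges whose $(z-p)$-weight is at least $\mu-t>0$. The forest $T\cap H_t$ spans $H_t$. Otherwise an edge of $H_t$ could be added to $T$, or exchanged for an edge of $T\setminus H_t$, and the $(z-p)$-weight would increase. Each of the $m_t$ colours outside $I_t$ has positive price, so it occurs on an edge of $T$, and this edge is not in $H_t$. Using $q\ge n-1$, we obtain
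\begin{equation}\label{tight}
r(H_t)=|T\cap H_t|\le n-1-k-m_t\le|I_t|-k .
\end{equation}
In particular, $|I_t|\ge k$ and $k\le k+m_t\le n-1$.

Put $D=a_k^\beta$. If $t+D<\mu$, then $H_{t+D}$ contains $G(a_k,I_t)$. We apply \eqref{tight} at $t+D$ together with Lemma~\ref{expansion}.
\begin{itemize}
\item If $|I_t|\le n/8$, then $|I_{t+D}|\ge r(H_{t+D})\ge2|I_t|$.
\item If $|I_t|>n/8$, then $k+m_{t+D}\le n-1-r(H_{t+D})<(k+m_t)/2$.
\end{itemize}
The sets $I_t$ increase with $t$. So along $t=0,D,2D,\dots$, each kind of step occurs at most $\log_2(n/k)$ times. It follows that
\[
\mu\le\big(2\log_2(n/k)+1\big)D\le3A^\beta\big(\log(en/k)\big)^{1+\beta},
\]
which gives $k\le n\eta(\mu)$.
\end{proof}

The function $\mu\mapsto Z_\mu$ is continuous, non-decreasing and piecewise linear. Its slope is the number of edges missing from an optimal forest. On $\mathcal E$ this number is at most $n\eta(\mu)$, so it is zero for all large $\mu$. Thus a \RST\ exists, and $Z_\mu=d^\beta Z$ for all large $\mu$. Integrating the slope shows that, on $\mathcal E$,
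\begin{equation}\label{tail}
0\le d^\beta Z-Z_\lambda\le n\int_\lambda^\infty\eta(\mu)\,d\mu\qquad\text{for all }\lambda>0.
\end{equation}

By Lemma~\ref{fixed}, $\Lambda$ is non-decreasing. By \eqref{tail}, it is at most $\Lambda(1)+\int_1^\infty\eta$. Taking $F\equiv1$ in \eqref{Lambda} shows that it is positive. Hence
\[
L_\beta(\alpha):=\lim_{\lambda\to\infty}\Lambda(\lambda)
\]
lies in $(0,\infty)$, and it depends only on $\alpha$ and $\beta$. We always have $0\le Z\le n$ and $0\le Z_\lambda\le\lambda n$, and $\mathcal E$ fails with probability $O(n^{-\beta-1})$. So \eqref{tail} and Lemma~\ref{fixed} give
\[
\limsup_{n\to\infty}\E\left|\frac{d^\beta Z}n-\Lambda(\lambda)\right|\le\int_\lambda^\infty\eta(\mu)\,d\mu .
\]
Letting $\lambda\to\infty$ proves the convergence in Theorem~\ref{th2}.

\subsection{The Constant for $\beta=1$}\label{sec:constant}

Now $a_F(t)=\int_0^tF(s)\,ds$. For $a>0$ put $\theta(a)=-\log(1-f(a)/\alpha)$, so that $L(\alpha)=\alpha\int_0^\infty\theta$.

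We first bound $\Lambda$ from above. Where $a_F(t)>0$, inequality \eqref{young} with $y=\theta(a_F(t))$ gives
\[
f(a_F(t))-\alpha\psi(F(t))\le\alpha F(t)\,\theta(a_F(t)).
\]
For almost every $t$ with $a_F(t)=0$ we have $F(t)=0$, and the left side equals $1-\alpha\le0$. Substituting $a=a_F(t)$ in \eqref{Lambda}, we get $\Lambda(\lambda)\le L(\alpha)$.

For the reverse bound, let $\lambda>1$ and put
\[
\varphi(a)=\max\{\lambda^{-1/2},\,1-f(a)/\alpha\}.
\]
This function is continuous and non-decreasing, with values in $[\lambda^{-1/2},1]$. Define $a(t)$ by $t=\int_0^{a(t)}ds/\varphi(s)$, so that $a'=\varphi(a)$ and $a(\lambda)\ge\sqrt\lambda$. Set $F(t)=\varphi(a(t))$ for $0\le t<\lambda$, and $F(\lambda)=1$. Then $F$ is a distribution function on $[0,\lambda]$ and $a_F=a$. Since $f(a(t))\ge\alpha(1-F(t))$, the integrand in \eqref{Lambda} is at least $-\alpha F(t)\log F(t)$. Therefore
\[
\Lambda(\lambda)\ge-\alpha\int_0^{a(\lambda)}\log\varphi(s)\,ds\ge\alpha\int_0^{\sqrt\lambda}\min\left\{\theta(s),\tfrac12\log\lambda\right\}ds .
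\]
By monotone convergence, the right side tends to $L(\alpha)$. Hence $L_1(\alpha)=L(\alpha)$, and Theorems~\ref{th1} and~\ref{th2} are proved.

\medskip
Finally, consider $K_n$ with uniform costs when $q/n\to\infty$. Fix $\alpha>1$. Discard a fraction $\delta=o(1)$ of the colours and merge the rest into $\lfloor\alpha n\rfloor$ groups of equal size. Multiply the cost of each edge with a surviving colour by $1-\delta$. Give every other edge a random group and a uniform cost in $[1-\delta,1]$. With the groups as colours, this is an instance of Theorem~\ref{th1}.

Apply Lemma~\ref{chain} to this instance with $\mu=\log^3n$. W.h.p.\ an optimal forest is a cheapest \RST, and all its edges have $x_e\le\mu$. These edges have surviving colours, so the tree is also rainbow in the original colouring. Thus $Z\le L(\alpha)+o(1)$ w.h.p. Frieze's theorem~\cite{F} gives $Z\ge\zeta(3)-o(1)$ w.h.p., and letting $\alpha\to\infty$ shows that $Z\to\zeta(3)$ in probability.

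%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matchings, Tours and Fluctuations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the limiting cost of a minimum \RST\ in $K_n$ for every number of colours that permits one. Bennett, Dubroff, Frieze and Pegden~\cite{BDFP} also showed that the cheapest rainbow perfect matching and the cheapest rainbow Hamilton cycle cost $O(1)$ w.h.p. These structures are not the bases of a matroid, so Lemma~\ref{dual} does not apply to them. We close with two questions.
\begin{itemize}
\item Is there a formula like that of Theorem~\ref{th1} for rainbow perfect matchings or rainbow Hamilton cycles in $K_n$?
\item Can the error in Theorem~\ref{th3} be reduced to $O(\sqrt q)$, and is $Z$ asymptotically normal in the setting of Theorem~\ref{th1}?
\end{itemize}

\end{document}
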